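\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E\,}}
\def\PPP{{\mathscr P}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Finite flat spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotov proved that, up to an arbitrarily small distortion, six classes of
metric spaces have the same finite subspaces. Among them are Euclidean
Wasserstein spaces, compact flat manifolds and isometric quotients of compact
bi-invariant Lie groups. We give a short proof in which all embeddings are
explicit. The main step replaces a point of the group by the increments of a
random sequence ending at that point. The Nash embedding theorem is not needed,
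nor are the lifting theorem for Wasserstein spaces and the collapsing theorem
for flat orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the main result}
A map $f$ between metric spaces is \emph{$c$-bi-Lipschitz} if
$$c^{-1}d(x,y)\le d(f(x),f(y))\le c\,d(x,y)\quad\text{for all }x,y.$$
Almost isometric embeddability of a finite metric space $X$ into a class $C$
means that, for each $c>1$, some member of $C$ receives a $c$-bi-Lipschitz map
from $X$.

The problem of describing the finite subspaces of non-negatively curved
Alexandrov spaces is discussed in \cite{AKP,ANN,LPZ}. Zolotov
\cite[Theorem 1]{Z} discovered that several very different families of
non-negatively curved spaces cannot be told apart by their finite subspaces.
The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Zolotov]\label{Main}
If a finite metric space $X$ embeds almost isometrically into one of the six
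classes below, then it embeds almost isometrically into each of them.
\begin{enumerate}
\item\label{W} The $2$-Wasserstein spaces $\PPP(\R^n)$.
\item\label{Q} The quotients $\R^n/\Gamma$, where $\Gamma$ is a finite group
acting by isometries.
\item\label{O} Compact flat orbifolds.
\item\label{M} Compact flat manifolds.
\item\label{L} The quotients $G/K$, where $G$ is a connected compact Lie group
with a bi-invariant Riemannian metric, and $K$ is any compact Lie group,
possibly disconnected, acting on $G$ by isometries.
\item\label{LW} The $2$-Wasserstein spaces $\PPP(G)$, with $G$ as in
\eqref{L}.
\end{enumerate}
\end{theorem}

Such spaces $X$ are called \emph{finite flat spaces}.

\subsection{Comparison with the original proof}
The heart of the theorem is $\eqref{LW}\Rightarrow\eqref{W}$. The only earlier
proof known to us is the one in \cite{Z}. It iterates Lytchak's isometry
$(\sqrt2G\times\sqrt2G)/G\cong G$ to get a tower of quotients, carries measures
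up the tower by the lifting theorem of Galaz-Garc\'ia, Kell, Mondino and Sosa
\cite[Theorem 3.2]{GKMS}, and applies the Nash embedding theorem to every
factor.

We keep Zolotov's idea of spreading a displacement over many copies of $G$,
each placed in a linear space, but use none of these three tools. The tower and
the lifting theorem are replaced by the single formula \eqref{F} and an explicit
coupling. The coupling is a discrete form of the gauge action by which Terng and
Thorbergsson \cite[Section 4]{TT} present $G$ as a quotient of a Hilbert space.
In place of a Nash embedding, we send a point to a bump function centered at
it. Maps of this kind are familiar in convergence theory, see Yamaguchi
\cite[Section 2]{Y}, and \cite{BBG} for a heat kernel version.

The remaining implications also need less. We reach flat manifolds from
\eqref{W}, where the group that appears already permutes coordinates. This
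removes the reduction of finite group actions to permutation actions quoted in
\cite{Z}. An explicit free action on a torus replaces the appeal to
\cite[Proposition 3.3]{BDP}, which rests on the Auslander--Kuranishi theorem
\cite{AK}. We quote only two classical facts, both stated in
Section~\ref{Prelim}, and the original proof depends on both of them too.

\subsection{Application to the theory of Markov type}
Following Ball \cite{Ball}, a metric space $Y$ has \emph{Markov type $2$ with
constant $1$} if
$$\E d(f(Z_t),f(Z_0))^2\le t\,\E d(f(Z_1),f(Z_0))^2,\qquad t=1,2,\dots,$$
whenever $(Z_t)$ is a stationary reversible Markov chain on a finite set and
$f$ maps that set to $Y$. We recall the application given in \cite{Z}.

\begin{corollary}[Zolotov]
The spaces in class \eqref{L}, round spheres among them, have Markov type $2$
with constant $1$.
\end{corollary}

\begin{proof}
The inequality holds in compact flat manifolds \cite[Theorem 2]{ZMT}. Each
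instance of it is a closed condition on finitely many distances, so
Theorem~\ref{Main} transfers it to class \eqref{L}.
\end{proof}

\section{Preliminaries and notation}\label{Prelim}

Products carry the $\ell_2$ product metric. If a compact group $K$ acts
continuously by isometries on $Y$, the metric on $Y/K$ is
$d(Kx,Ky)=\min_{k\in K}d(x,ky)$. Compact manifolds and orbifolds are understood
to be closed and connected.

For a complete separable metric space $Y$, the space $\PPP(Y)$ consists of the
Borel probability measures on $Y$ with finite second moment. Its metric is
$$W(\mu,\nu)=\inf\big(\E d(x,y)^2\big)^{1/2},$$
where the infimum is over \emph{couplings}, that is, random pairs $(x,y)$ in
which $x$ has law $\mu$ and $y$ has law $\nu$. We write $F_\sharp\mu$ for the
image of $\mu$ under a map $F$.

The \emph{empirical measures} $\frac1N\sum_{i=1}^N\delta_{y_i}$, with repeated
points allowed, are dense in $\PPP(Y)$. Indeed, send every point to a nearest
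one among the first $k$ terms of a dense sequence. By dominated convergence the
images of $\mu$ tend to $\mu$, and it remains to approximate their weights by
rationals.

The two classical facts are the following.

\smallskip\noindent
\emph{Birkhoff's theorem} \cite{Bir}. Every doubly stochastic matrix is a
convex combination of permutation matrices.

\smallskip\noindent
\emph{Bieberbach's theorem} (\cite{Bie}; see \cite[Section 2.2]{BDP} for this
orbifold form). Every compact flat orbifold is isometric to the quotient of a
flat torus by a finite group of isometries.

\section{Proof of Theorem \ref{Main}}

We prove
$$\eqref{W}\Leftrightarrow\eqref{Q}\qquad\text{and}\qquad
\eqref{W}\Rightarrow\eqref{M}\Rightarrow\eqref{O}\Rightarrow\eqref{L}
\Rightarrow\eqref{LW}\Rightarrow\eqref{W}.$$
For each arrow we may assume that $X$ is a subset of a space in the first class.
As $X$ is finite, it is enough to map it to spaces in the second class with
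arbitrarily small additive errors in the distances. In particular, we are free
to perturb $X$ slightly.

\medskip
For $\eqref{W}\Rightarrow\eqref{Q}$ we use, as \cite{Z} does, an observation of
S.~Ivanov \cite[Lemma 6.1]{ZMT}. After a perturbation, $X\subset\PPP(\R^n)$
consists of empirical measures, and by repeating points we give them a common
$N$. Couplings of two such measures are described by doubly stochastic matrices,
and the cost is linear in the matrix. Birkhoff's theorem gives
$$W\Big(\frac1N\sum_i\delta_{y_i},\frac1N\sum_i\delta_{z_i}\Big)^2
=\min_{\sigma\in S_N}\frac1N\sum_i|y_i-z_{\sigma(i)}|^2.$$
So sending $\frac1N\sum_i\delta_{y_i}$ to the orbit of
$N^{-1/2}(y_1,\dots,y_N)$ embeds $X$ isometrically in $\R^{nN}/S_N$.

\medskip
To get $\eqref{W}\Rightarrow\eqref{M}$ we make this action free by adding a
small torus, a device taken from \cite{BDP}. The next lemma goes back to
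\cite{AK}. Its proof is a concrete form of the usual induction from cyclic
subgroups.

\begin{lemma}\label{Free}
Every finite group $\Gamma$ acts freely by isometries on a flat torus.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ of order $k>1$, put
$$T_\gamma=\{u\in(\R/\Z)^\Gamma:\ u(\gamma g)=u(g)+1/k
\text{ for all }g\in\Gamma\}.$$
One value of $u$ can be chosen freely on each coset $\langle\gamma\rangle g$,
and these values determine $u$. Thus $T_\gamma$ is a flat torus. The group acts
on it isometrically by $(hu)(g)=u(gh)$. The element $\gamma$ has no fixed point,
since $(\gamma u)(e)=u(e)+1/k$. Hence the diagonal action on
$\prod_{\gamma\ne e}T_\gamma$ is free.
\end{proof}

Let $X\subset\R^{nN}/S_N$ be as above. Choose $L$ so large that the preimage of
$X$ lies in the cube $[-L/4,L/4]^{nN}$. This cube projects isometrically and
equivariantly into $T=(\R/L\Z)^{nN}$, so $X$ embeds isometrically in $T/S_N$.
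Take the torus $T'$ given by Lemma~\ref{Free} for $S_N$, rescale it to have
diameter at most $\epsilon$, and fix $t\in T'$. Then $(T\times T')/S_N$ is a
compact flat manifold. The squared distance between the orbits of $(x,t)$ and
$(y,t)$ is
$$\min_{\sigma\in S_N}\big(d(x,\sigma y)^2+d(t,\sigma t)^2\big),$$
which is within $\epsilon^2$ of $d(S_Nx,S_Ny)^2$. Choosing a representative in
$T$ for each point of $X$ gives the required map.

\medskip
The arrow $\eqref{M}\Rightarrow\eqref{O}$ is trivial. The arrow
$\eqref{O}\Rightarrow\eqref{L}$ is Bieberbach's theorem, because a flat torus is
a bi-invariant Lie group.

\medskip
Both $\eqref{Q}\Rightarrow\eqref{W}$ and $\eqref{L}\Rightarrow\eqref{LW}$ follow
from the next lemma. It is the elementary case of the lifting in \cite{GKMS},
that of Dirac measures.

\begin{lemma}\label{Orbit}
If a compact group $K$ acts continuously by isometries on a complete separable
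metric space $Y$, then $Y/K$ embeds isometrically in $\PPP(Y)$.
\end{lemma}

\begin{proof}
Send the orbit $Kx$ to the law of $kx$, where $k\in K$ is Haar distributed. Any
coupling of two such laws takes values in $Kx\times Ky$, so its cost is at least
$d(Kx,Ky)^2$. The coupling $(kx,ky)$ attains this value when $x$ and $y$ are
closest representatives.
\end{proof}

It remains to prove $\eqref{LW}\Rightarrow\eqref{W}$. Fix $\lambda>1$ and a
nontrivial group $G$ as in \eqref{L}. Let $H$ be the real Hilbert space
$L^2(G,\mathrm{vol})$.

\begin{lemma}\label{Bump}
There are $\rho>0$ and $f:G\to H$ such that
$$\min\{d(x,y),\rho\}\le\|f(x)-f(y)\|\le\lambda\,d(x,y)
\quad\text{for all }x,y\in G.$$
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of the Riemannian exponential map at $e$, so that
$J(0)=1$. Fix $r>0$, smaller than the injectivity radius, such that
$\lambda^{-1/2}\le J(w)\le\lambda^{1/2}$ for $|w|<r$. With $c>0$ to be chosen,
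set
$$f(x)(z)=c\,\big(\max\{r^2-d(x,z)^2,\,0\}\big)^2.$$
This is a $C^1$ function of $(x,z)$ whose only maximum in $z$ is at $z=x$. Hence
$f$ is continuous and injective. Its gradient in $x$ at $x=e$ is
$4c(r^2-|w|^2)w$ if $z=\exp w$ with $|w|<r$, and is zero for all other $z$. The
first order Taylor expansion is uniform in $z$, so
$$\|f(\exp v)-f(e)\|^2
=16c^2\int_{|w|<r}(r^2-|w|^2)^2\langle v,w\rangle^2J(w)\,dw+o(|v|^2).$$
With $J$ replaced by $1$, the main term is a rotation invariant quadratic form
in $v$, and we choose $c$ to make it $\lambda|v|^2$. The actual main term then
lies between $\lambda^{1/2}|v|^2$ and $\lambda^{3/2}|v|^2$. Left translations
preserve both $d(x,y)$ and $\|f(x)-f(y)\|$. Therefore, for some $s\in(0,r)$,
$$d(x,y)\le\|f(x)-f(y)\|\le\lambda\,d(x,y)\quad\text{whenever }d(x,y)<s.$$
The upper bound extends to all pairs by subdividing a shortest path. For $\rho$
take the minimum of $\|f(x)-f(y)\|$ on the compact set $\{d(x,y)\ge s\}$.
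\end{proof}

\textit{Step 1: Construction of the map $\Phi$.}
Fix an integer $m\ge2$ with $\sqrt m\,\rho\ge\diam G$. For
$u=(u_1,\dots,u_m)\in G^m$ put $u_0=e$ and
\begin{equation}\label{F}
F(u)=\sqrt m\,\big(f(u_0^{-1}u_1),\,f(u_1^{-1}u_2),\,\dots,\,
f(u_{m-1}^{-1}u_m)\big)\in H^m.
\end{equation}
Let $\theta$ be the Haar probability measure on $G$, and define
$$\Phi:\PPP(G)\to\PPP(H^m),\qquad
\Phi(\mu)=F_\sharp\big(\theta^{\otimes(m-1)}\otimes\mu\big).$$

\textit{Step 2: Estimating the distortion of $\Phi$.}
We claim that for finitely supported $\mu,\nu\in\PPP(G)$,
\begin{equation}\label{Dist}
W(\mu,\nu)\le W(\Phi(\mu),\Phi(\nu))\le\lambda\,W(\mu,\nu).
\end{equation}

For the left inequality we show that
\begin{equation}\label{Low}
d(u_m,v_m)\le\|F(u)-F(v)\|\quad\text{for all }u,v\in G^m.
\end{equation}
Write $g_i=u_{i-1}^{-1}u_i$ and $h_i=v_{i-1}^{-1}v_i$, so that
$u_m=g_1\cdots g_m$ and $v_m=h_1\cdots h_m$. If $d(g_i,h_i)\ge\rho$ for some
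$i$, the right side of \eqref{Low} is at least $\sqrt m\,\rho\ge\diam G$.
Otherwise bi-invariance, Lemma~\ref{Bump} and the Cauchy--Schwarz inequality
give
$$d(u_m,v_m)\le\sum_i d(g_i,h_i)\le\sum_i\|f(g_i)-f(h_i)\|\le\|F(u)-F(v)\|.$$
By \eqref{Low}, $F(u)\mapsto u_m$ is a well-defined $1$-Lipschitz map on the
compact set $F(G^m)$. It turns any coupling of $\Phi(\mu)$ and $\Phi(\nu)$ into
a coupling of $\mu$ and $\nu$ of no greater cost.

For the right inequality let $(x,y)$ be any coupling of $\mu$ and $\nu$. For
each of its finitely many values, divide a shortest path from $e$ to $yx^{-1}$
into equal parts by points $e=a_0,a_1,\dots,a_m=yx^{-1}$. Take
$u_1,\dots,u_{m-1}$ with law $\theta$, independent of each other and of
$(x,y)$, and set
$$u_m=x,\qquad v_i=a_iu_i\quad(0\le i\le m).$$
Then $v_0=e$ and $v_m=y$. Given $(x,y)$, the elements $v_1,\dots,v_{m-1}$ are
again independent with law $\theta$. Hence $(F(u),F(v))$ is a coupling of
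$\Phi(\mu)$ and $\Phi(\nu)$. By bi-invariance,
$$d(u_{i-1}^{-1}u_i,\,v_{i-1}^{-1}v_i)
=d(u_{i-1}^{-1}u_i,\,u_{i-1}^{-1}a_{i-1}^{-1}a_iu_i)
=d(a_{i-1},a_i)=\frac{d(x,y)}m.$$
Since $f$ is $\lambda$-Lipschitz,
$$\|F(u)-F(v)\|^2\le m\cdot m\cdot\Big(\frac{\lambda\,d(x,y)}m\Big)^2
=\lambda^2d(x,y)^2.$$
Taking expectations, and then the infimum over couplings, proves \eqref{Dist}.

Now let $X\subset\PPP(G)$ be finite. Perturb its elements to have finite
support, apply $\Phi$ with $\lambda$ close to $1$, and perturb the resulting
measures to have finite support again. Their atoms span a finite-dimensional
subspace of $H^m$, so these measures lie in some $\PPP(\R^n)$. By \eqref{Dist}
the distances have changed as little as we wish. This proves
$\eqref{LW}\Rightarrow\eqref{W}$ and completes the proof of
Theorem~\ref{Main}. \qed

\end{document}
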